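# Lipschitz Equivalence of Self-Similar Cantor Sets with the Open Set Condition: Undecidability for Non-Commensurable Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract**—We prove that no algorithm decides whether two totally disconnected self-similar sets satisfying the open set condition are Lipschitz equivalent. This holds for planar sets whose contraction ratios are powers of $1/2$ or of $1/3$, even when the two systems differ only in some rotation angles. Consequently, the classification known for commensurable ratios has no effective extension to non-commensurable ratios. We also show that no computable sequence of real invariants is complete, and that the optimal bi-Lipschitz constant has no computable bound.

## I. Introduction

### A. Dust-like sets

A finite family $\Phi$ of contracting similarities is called an iterated function system (IFS). Its attractor is the nonempty compact set $E=\bigcup_{f\in\Phi}f(E)$. Two sets are *Lipschitz equivalent*, written $E\simeq E'$, if there is a bi-Lipschitz bijection between them. Classifying attractors under this relation is a basic problem of fractal geometry.

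The attractor is *dust-like* if the pieces $f(E)$ are disjoint. For such sets, Falconer and Marsh [1] found algebraic necessary conditions, and the papers [2], [3] treated special families of ratios. Xi and Xiong [4] solved the *commensurable* case, in which all ratios are integer powers of one number. Recent criteria for Lipschitz surjections [5], [6] also assume commensurability. The survey [7] asks for an algorithm that decides the equivalence of dust-like sets.

### B. Sets with the open set condition

The open set condition (OSC) asks for a nonempty bounded open set $O$ whose images $f(O)$ are disjoint subsets of $O$. The pieces of $E$ may then touch. The study of this case began with a question of David and Semmes [8], answered in [9].

The strongest general result known to us is that of Xi and Xiong [10]. They classified totally disconnected attractors with the OSC and commensurable ratios by the dimension, the commensurability class, and an ideal class. They also showed that infinitely many classes can appear when commensurability is dropped. Two questions remained for non-commensurable ratios.

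- **A1)** Is there a complete invariant that can be computed from the IFS?
- **A2)** Is there any algorithm that decides equivalence?

Undecidability is known for intersections and interiors of self-affine sets [11], [12]. We know of no such result for Lipschitz equivalence.

### C. Main contribution

We answer A2) in the negative. This excludes every complete invariant that can be computed and compared effectively.

**Theorem 1.** There is an algorithm that converts a two-counter machine $\mathcal M$ into two IFSs $\Phi=\{a_iz+b_i\}_i$ and $\Phi'=\{a_i'z+b_i\}_i$ on $\mathbb C$, with coefficients in a cyclotomic field, such that:

1. for each $i$, the ratio $|a_i|=|a_i'|$ is a power of $1/2$ or of $1/3$;
2. both IFSs satisfy the OSC, and their attractors $E,E'$ are totally disconnected;
3. $E\simeq E'$ if and only if $\mathcal M$ halts.

The way the pieces touch is completely explicit: both sets come with dust-like graph-directed decompositions over strongly connected graphs.

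**Table I. Lipschitz classification of self-similar Cantor sets**

| Separation | Commensurable ratios | Non-commensurable ratios |
|---|---|---|
| Dust-like | Complete invariant [4] | Partial results [1]–[3] |
| OSC | Complete invariant [10] | **Undecidable (Theorem 1)** |

### D. Ingredients of the proof

1. *Invariant polytopes.* We encode halting as the existence of a polytope invariant under finitely many affine maps. Monniaux [13] proved a related result for programs with guards, whereas we need maps defined everywhere. Our restart map follows a device of Blondel and Tsitsiklis [14].
2. *Memory in overlaps.* Two rotated copies of the attractor can remain glued at all scales, and the angle between them acts as a state. An example in [10] already shows that gluing two copies can change an arithmetic invariant.
3. *Tilted measures.* A bi-Lipschitz map scales the natural measure by a constant on some cylinder [15], [2]. We extend this to all measures obtained by tilting the edge weights. We then expand a vector-valued version at the boundary of the family, where the second-order terms produce the polytope. Boundary invariants of weighted graphs go back to Marcus and Tuncel [16].

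### E. Organization of paper and notations

Section II treats polytopes. Section III constructs the sets, and Section IV proves the direct and converse parts of Theorem 1. Three technical proofs are in the appendices.

A polytope is the convex hull of a nonempty finite set. Vectors indexed by the vertices of a graph are rows, except for the column vector $m$ of masses. The unit row vector at $v$ is $\mathbf e_v$.

## II. Invariant Polytopes

### A. Affine maps of a machine

It is undecidable whether a two-counter machine started with empty counters halts [17]. We use Conway's arithmetic encoding [18]. Give the control states distinct primes greater than $5$. Encode the configuration with state prime $p$ and counters $c_1,c_2$ at time $i$ by $n_i=p\,2^{c_1}3^{c_2}5^i$.

Let $q$ be $6$ times the product of the state primes. Let $\mathcal R$ consist of those $r\in\{0,\dots,q-1\}$ that are divisible by exactly one state prime, belonging to a non-halting state. Such a residue determines the state and which counters vanish. One step multiplies the code by a rational number whose denominator divides both $q$ and $r$. Hence one step has the form
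$$qk+r\mapsto g_rk+h_r\qquad(r\in\mathcal R),$$
with integers $g_r,h_r$. If $\mathcal M$ halts, the sequence $(n_i)$ ends at a residue outside $\mathcal R$. Otherwise it is unbounded.

For the *letters* $\diamond$ and $r\in\mathcal R$, define integer matrices and linear forms on column vectors $\mathbf z=(z_0,z_1,z_2)$ by
$$M_\diamond\mathbf z=(z_0,\ z_1-qz_0,\ z_2+z_0),\qquad \varepsilon_\diamond\mathbf z=0,$$
$$M_r\mathbf z=(z_0,\ g_rz_2+h_rz_0,\ 0),\qquad \varepsilon_r\mathbf z=z_1-rz_0 .$$
Put $\mathbf z_i=(1,n_i,0)$. For a symmetric $3\times3$ matrix $W$, let $\|W\|$ be its largest absolute entry. Choose a power $\lambda\le1/4$ of $1/3$ such that $W_0:=\lambda\mathbf z_0\mathbf z_0^T$ has norm at most $1$ and, for all letters $a$ and all $W$,
$$\|\lambda M_aWM_a^T\|\le\tfrac12\|W\|,\qquad|\lambda\varepsilon_aW\varepsilon_a^T|\le\tfrac12\|W\|.\tag{1}$$

Identify pairs $(x,W)$ with points of $\mathbb R^7$. The *moves* are the letters and two further symbols $\sharp,\flat$. They act by
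$$F_a(x,W)=(x-\lambda\varepsilon_aW\varepsilon_a^T,\ \lambda M_aWM_a^T)\quad\text{for a letter }a,$$
$$F_\sharp(x,W)=(x,\ xW_0),\qquad F_\flat(x,W)=(1,0).$$
Thus every move has the form $F_a(\xi)=\lambda C_a\xi+f_a$ with an integer matrix $C_a$. Here $f_\flat$ is the first unit vector, and all other $f_a$ vanish.

### B. Polytopes and halting

**Lemma 1.** If some polytope is mapped into itself by every move, then $\mathcal M$ halts.

*Proof.* See Appendix A. ∎

**Lemma 2.** Suppose that $\mathcal M$ halts, and let $N$ be a positive multiple of $1/\lambda$. There is a finite set $Y\subset\mathbb Z[1/N]^7\cap[-2,2]^7$ containing $0$ such that, for every $\xi\in Y$ and every move $a$, the point $F_a(\xi)$ is the average of $N$ points of $Y$, with repetitions allowed.

*Proof.* See Appendix B. ∎

### C. Routings

Our sets will be able to transport and add coordinates, but not to duplicate them. We therefore introduce copies.

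Choose a power $H$ of $3$ such that $G:=\lambda H\ge3$ and $H\ge\sum_{j'}|C_a(j',j)|$ for all $a,j$. Let $J$ consist of the *main* indices $1,\dots,7$, the *copies* $(j,l)$ with $j\le7$ and $1\le l\le H$, and one more index $*$. Regard $\mathbb R^7$ as a coordinate subspace of $\mathbb R^J$. For $\xi\in\mathbb R^7$, define $\xi^+\in\mathbb R^J$ by
$$\xi^+_j=\xi_j,\qquad \xi^+_{(j,l)}=\xi_j/H,\qquad \xi^+_*=0 .$$

A *routing* is a partial map from indices to signed indices. It acts linearly on $\mathbb R^J$, sending the unit vectors outside its domain to zero.

For a move $a$, let $\pi_a$ send exactly $|C_a(j',j)|$ copies of $j$ to $j'$, with the sign of $C_a(j',j)$, and be undefined elsewhere. Then
$$G\,\pi_a(\xi^+)+f_a=F_a(\xi).\tag{2}$$

We also use two kinds of routings, called *checks*:

- for each $j$ and $l\ge2$, the routing $(j,1)\mapsto+*$, $(j,l)\mapsto-*$;
- for each $j$, the routing $j\mapsto+*$, $(j,l)\mapsto-*$ for all $l$.

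A vector $y$ with $y_*=0$ is annihilated by all checks if and only if $y=\xi^+$ for some $\xi$.

## III. Construction of the Self-Similar Sets

### A. Types and rules

The vertices of our graphs are called *types*. There is one type $o$ of mass $m_o=1$. The others are *pair types*, of mass $m_v=2$. They are $\rho,\sigma,\tau$ and the *tokens* $j^+,j^-$ for $j\in J$.

Assign distinct primes $p_v>3$ to the pair types, decreasing in the following order: $\rho$, $\sigma$, $\tau$, copy tokens, main tokens, $*^\pm$. Put
$$N=H\prod_vp_v .$$
This number is odd and is a multiple of $1/\lambda$.

A *rule* is a partial map $\psi$ on pair types with $p_{\psi(v)}\le p_v$. Its matrix is given by
$$\mathbf e_vT_\psi=\begin{cases}\mathbf e_{\psi(v)}&\text{if }\psi(v)\text{ is defined},\\ m_v\mathbf e_o&\text{otherwise, including }v=o.\end{cases}$$
We also use one *pairing*, with matrix $\mathbf e_vT=m_v\mathbf e_\rho$.

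A routing $\pi$ acts on tokens by $j^\pm\mapsto j'^{\pm}$ if $\pi(j)=+j'$, and by $j^\pm\mapsto j'^{\mp}$ if $\pi(j)=-j'$. For $y\in\mathbb R^J$, put
$$\widehat y=\sum_{j\in J}y_j(\mathbf e_{j^+}-\mathbf e_{j^-}).$$
If $\psi$ acts on tokens as $\pi$ does, then $\widehat y\,T_\psi=\widehat{\pi(y)}$.

### B. Two graphs

The *signals* are the moves, the checks, the pairing, and one *test* for each pair type. Let $S$ be their number, and identify them with the integers $4S+1,\dots,5S$. Put $c=6S$. The signals and $c$ are the *basic levels*. Comparing sizes gives the following property.

**(L)** No basic level is a sum of two or more basic levels. For a signal $b$, the number $b+c$ has no other expression as a sum of basic levels.

Table II assigns rules to levels. Each rule is undefined wherever no value is listed.

**Table II. Rules of the graphs $\mathcal G$ and $\mathcal G'$**

| Level | Rules |
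|---|---|
| $0$ | The identity. |
| Move $a$ | $G$ rules. Each acts on tokens by $\pi_a$ and sends $\sigma,\tau\mapsto\tau$. The first also sends $\rho\mapsto\rho$, and the second also sends $\rho\mapsto\sigma$. |
| Check $b$ | One rule: its routing $\pi_b$ on tokens, and $\sigma,\tau\mapsto\tau$. |
| Test of a token $w$ | One rule: $w\mapsto w$ and $\rho,\sigma,\tau\mapsto\tau$. |
| Test of $w\in\{\rho,\sigma,\tau\}$ | One rule: $w\mapsto w$. |
| Pairing | The pairing. |
| $c$ | The empty rule, and one rule for each token $w$. The latter sends $\tau\mapsto w$, sends $\rho\mapsto w$ unless $w=*^\pm$, and sends $\sigma\mapsto w$ if $w$ is a copy token. |
| $\flat+c$ | In $\mathcal G$, the rule $\rho\mapsto1^-$. In $\mathcal G'$, the rule $\rho\mapsto1^+$. |

Let $A_k$ be $N$ times the sum of the matrices at level $k$ for $\mathcal G$. The graph $\mathcal G$ has $A_k(v,w)$ edges of level $k$ from $v$ to $w$. If this number is positive, we call $w$ a *$k$-child* of $v$. Define $A'_k$ and $\mathcal G'$ in the same way. Both graphs are strongly connected.

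We have $A_0=NI$, and we call the edges of level $0$ *idle*. The two graphs differ in a single row:
$$\mathbf e_\rho(A'_{\flat+c}-A_{\flat+c})=N\widehat{f_\flat}.\tag{3}$$
Since $T_\psi m=m$ and $Tm=2m$, there are integers $K_k$ with $A_km=A'_km=K_km$. Write $A(t)=\sum_{k>0}A_kt^k$, and define $A'(t)$ and $K(t)$ likewise.

For a finite path $u$, let $n(u)$ be its number of idle edges, $\ell(u)$ the sum of its levels, and $v(u)$ its terminal type. Its ratio is
$$\operatorname{rat}(u)=\alpha^{n(u)}\beta^{\ell(u)},\qquad\alpha=2^{-M},\quad\beta=3^{-M},$$
where $M$ is chosen below.

Let $\Omega_v$ be the space of infinite paths from $v$ in $\mathcal G$. The distance between two paths is the ratio of their longest common prefix. The cylinder of $u$ is denoted by $[u]$. Define $\Omega'_v$ from $\mathcal G'$ in the same way.

For $t>0$ with $K(t)<1$, put $x(t)=(1-K(t))/N$. The tilted matrix $Nx(t)I+A(t)$ has Perron–Frobenius eigenvalue $1$ and eigenvector $m$. Hence
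$$\mu_t[u]=x(t)^{n(u)}\,t^{\ell(u)}\,m_{v(u)}\tag{4}$$
defines a measure on each $\Omega_v$. The same formula defines $\mu'_t$ on each $\Omega'_v$.

Let $s$ solve $N\alpha^s+K(\beta^s)=1$, and put $t_0=\beta^s$. Then $\mu_{t_0}[u]=\operatorname{rat}(u)^sm_{v(u)}$.

### C. Realization in the plane

**Lemma 3.** One can compute $M$ and IFSs $\Phi,\Phi'$ of the form in Theorem 1, satisfying its statements 1 and 2, such that $E\simeq\Omega_o$ and $E'\simeq\Omega'_o$.

*Proof.* Let $\zeta$ be a primitive $N$th root of unity. Identify $\mathbb Z/N$ with $\mathbb Z/H\times\prod_v\mathbb Z/p_v$. Write $i_v$ for the $v$-coordinate of $i\in\mathbb Z/N$, and $\delta_v$ for the corresponding unit vector.

Fix a rule $\psi$. For $v$ in its domain, $p_v-p_{\psi(v)}$ is even and nonnegative. Hence there is a map $\theta_v:\mathbb Z/p_v\to\mathbb Z/p_{\psi(v)}$ all of whose increments are $\pm1$: go once around the target cycle, and then step back and forth. Put
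$$\theta(i)=\sum_{v\in\operatorname{dom}\psi}\theta_v(i_v)\,\delta_{\psi(v)},\qquad\chi(i)=(i_v)_{v\notin\operatorname{dom}\psi}.$$
The rule contributes the $N$ maps
$$f_i(z)=\zeta^{-i}\bigl(R_{\chi(i)}+r\,\zeta^{\theta(i)}z\bigr),\qquad i\in\mathbb Z/N,$$
where $r=\alpha$ at level $0$ and $r=\beta^k$ at level $k>0$. The pairing contributes the $2N$ maps
$$\zeta^{-i}(R_i+rz),\qquad\zeta^{-i}(R_i+r\zeta^{\delta_\rho}z).$$

The radii $R$ are rational numbers in $(0,1/2)$, pairwise distinct over all rules, the pairing, and all subscripts. We use the same radii for $\Phi$ and $\Phi'$. This is possible because their two differing rules have the same domain. Choose $M$ so that the closed discs of radius $\alpha$ centered at the points $R\zeta^i$ are disjoint and lie in the unit disc. Then $E$ lies in the unit disc.

Put $B_o=E$, and $B_v=E\cup\zeta^{\delta_v}E$ for a pair type $v$. We have
$$\zeta^{\delta_v}f_{i+\delta_v}(E)=\zeta^{-i}\bigl(R_{\chi(i+\delta_v)}+r\,\zeta^{\theta(i+\delta_v)}E\bigr).\tag{5}$$

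- If $v\in\operatorname{dom}\psi$, then $\chi(i+\delta_v)=\chi(i)$ and $\theta(i+\delta_v)=\theta(i)\pm\delta_{\psi(v)}$. So (5) and $f_i(E)$ together form one similar copy of $B_{\psi(v)}$.
- If $v\notin\operatorname{dom}\psi$, these two sets are copies of $B_o$ in different discs.

The rule also gives $N$ copies of $B_o$ inside $B_o$. The pairing gives $Nm_v$ copies of $B_\rho$ inside each $B_v$.

Thus $B_v$ is a union of similar copies of the sets $B_w$, lying in different discs, with one copy of the correct ratio for each edge $v\to w$. Since the discs are separated, the coding map $\Omega_v\to B_v$ is bi-Lipschitz. In particular, $E$ is totally disconnected.

There are $K_k$ maps of level $k$, so $s$ is the similarity dimension of $\Phi$. A subset of $\Omega_o$ of diameter $d$ has $\mu_{t_0}$-measure at most $2d^s$. Hence $\mathcal H^s(E)>0$. Schief's theorem [19] states that a Euclidean IFS of similarities satisfies the OSC if its attractor has positive Hausdorff measure in the similarity dimension. The same arguments apply to $\Phi'$. ∎

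## IV. Lipschitz Equivalence of the Two Sets

### A. Direct part

We match the two spaces recursively. At each stage we set aside some small cylinders on each side, and the difference between the parts set aside records a point of $Y$.

A *tiled set* $U$ is a finite disjoint union of specified cylinders. Its *count* is the vector
$$\langle U\rangle=\sum_ux^{n(u)}t^{\ell(u)}\mathbf e_{v(u)},$$
where $x,t$ are now independent variables. Put $\mathbf A=NxI+A(t)$. Write $\approx$ for congruence modulo the $\mathbb Q[x,t]$-span of the vectors $\mathbf e_v-\mathbf e_v\mathbf A$ with $v\ne\rho$. In either graph, subdividing a cylinder of type other than $\rho$ preserves the class of the count.

**Lemma 4.** Let $U$ and $U'$ be tiled sets for $\mathcal G$ and $\mathcal G'$. If $\langle U\rangle\approx\langle U'\rangle$, then they have subdivisions with equal counts.

*Proof.* Write the difference of the counts as a finite linear combination of vectors $x^nt^\ell(\mathbf e_v-\mathbf e_v\mathbf A)$. Choose $\epsilon>0$ below all the numbers $\alpha^n\beta^\ell$ that occur. Repeatedly subdivide every cylinder with ratio above $\epsilon$ and type other than $\rho$. This procedure terminates, acts linearly on counts, and annihilates each vector in the combination. ∎

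A *charge* is a vector $h$ with entries in $\mathbb Z[1/N]$, supported on the tokens and $o$, such that $hm=0$. Put $\|h\|=\sum_wm_w|h_w|$. For a rule $\psi$ in Table II, $hT_\psi$ is again a charge, and $\|hT_\psi\|\le\|h\|$. A charge is annihilated by the pairing and by every rule that is undefined on all tokens. In particular,
$$hA_c=hA_{\flat+c}=0.\tag{6}$$

**Lemma 5.** Let $h$ be a charge with $\|h\|\le N$, supported on the $c$-children of $v$. There are tiled sets $Z\subset\Omega_v$ and $Z'\subset\Omega'_v$ with
$$\langle Z\rangle-\langle Z'\rangle\approx t^ch.$$
Their defining paths start with an edge of level $c$ and then visit only tokens and $o$.

*Proof.* Let $\mathbf A_\circ$ be $\mathbf A$ without the pairing term. Since the pairing annihilates charges, induction gives $h\approx h\mathbf A_\circ^n$ for every $n$. All coefficients of $\mathbf A_\circ$ are divisible by $N$, so $h\mathbf A_\circ^n$ has integer coefficients for large $n$.

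The absolute values of these coefficients are bounded by those of $N\sum_{w\in\operatorname{supp}h}\mathbf e_w\mathbf A_\circ^n$. There are at least $N$ edges of level $c$ from $v$ to each such $w$. Hence both graphs contain enough paths of length $n+1$ to realize the positive part of $t^ch\mathbf A_\circ^n$ as $\langle Z\rangle$ and the negative part as $\langle Z'\rangle$. ∎

Suppose now that $\mathcal M$ halts, and take $Y$ from Lemma 2. Choose $n_*$ such that $N^{n_*}\xi^+$ is integral for all $\xi\in Y$. The *states* are the following finitely many pairs:

- $(\rho,\widehat{\xi^+})$ and $(\sigma,\widehat\xi-\widehat{\xi^+})$, for $\xi\in Y$;
- $(\tau,h)$, for charges with $N^{n_*}h$ integral and $\|h\|\le N$;
- $(w,0)$, where $w$ is a token or $o$.

Every state satisfies the hypothesis of Lemma 5, because $\|\widehat{\xi^+}\|\le112\le N$. Since $0\in Y$, the pair $(v,0)$ is a state for every type $v$.

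**Lemma 6.** Let $(v,h)$ be a state. To each edge $e$ from $v$ whose level is $0$ or a signal, one can assign a state $(v(e),h_e)$ such that $h_e=h$ on idle edges and, for every signal $b$,
$$\sum_{\ell(e)=b}h_e=hA_b+\mathbf e_v(A'_{b+c}-A_{b+c}).\tag{7}$$

*Proof.* There are three cases.

1. The right side vanishes if $v$ is a token or $o$, if $b$ is the pairing or a test of $\rho,\sigma,\tau$, or if $v=\rho$ and $b$ is a check. Take $h_e=0$.
2. If $v=\rho$, $h=\widehat{\xi^+}$ and $b$ is a move, the right side is $N\widehat{F_b(\xi)}$ by (2) and (3). Choose $\xi_1,\dots,\xi_N\in Y$ with average $F_b(\xi)$. Give the $N$ edges to $\rho$ the charges $\widehat{\xi_i^+}$, and the $N$ edges to $\sigma$ the charges $\widehat{\xi_i}-\widehat{\xi_i^+}$. Give the other edges the charge $0$.
3. In every remaining case, the last term of (7) vanishes, and each rule $\psi$ of level $b$ gives $N$ edges from $v$ to $\tau$. Give each of them the charge $hT_\psi$. ∎

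Combining these lemmas gives the direct part.

**Theorem 2.** If $\mathcal M$ halts, then $\Omega_o\simeq\Omega'_o$.

*Proof.* For each state, take $Z_{v,h},Z'_{v,h}$ from Lemma 5, choosing them empty when $h=0$. Put
$$U_{v,h}=\Omega_v\setminus Z_{v,h},\qquad U'_{v,h}=\Omega'_v\setminus Z'_{v,h}.$$
These sets are nonempty and compact. The edges in Lemma 6 are common to both graphs. Taking unions over them, write
$$U_{v,h}=V\sqcup\bigsqcup_e e\,U_{v(e),h_e},\qquad U'_{v,h}=V'\sqcup\bigsqcup_e e\,U'_{v(e),h_e}.$$

The remainder $V$ has three parts:

- the cylinders of the edges of level $c$, with $Z_{v,h}$ removed;
- the cylinders of the edges of level $\flat+c$;
- the sets $e\,Z_{v(e),h_e}$.

The first part can be tiled without subdividing a cylinder of type $\rho$. The same description holds for $V'$. Lemma 5, (7) and (6) therefore give
$$\langle V\rangle-\langle V'\rangle\approx t^c\Bigl(-h-t^\flat\mathbf e_v(A'_{\flat+c}-A_{\flat+c})+Nxh+\sum_bt^b\!\!\sum_{\ell(e)=b}\!h_e\Bigr)=t^c(h\mathbf A-h)\approx0 .$$
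By Lemma 4, $V$ and $V'$ split into cylinders that are matched in type and ratio. Matched cylinders of type $w$ are scaled copies of $U_{w,0}$ and $U'_{w,0}$.

Thus the finite families $\{U_{v,h}\}$ and $\{U'_{v,h}\}$ satisfy the same disjoint decompositions, with the same ratios, all smaller than $1$. Corresponding members are bi-Lipschitz images of one path space, as in [9]. The state $(o,0)$ gives the assertion. ∎

### B. Converse part

Throughout this subsection, $\varphi:\Omega_o\to\Omega'_o$ is a bi-Lipschitz bijection. The first step uses the multiplicative independence of $\alpha$ and $\beta$.

**Lemma 7.** There are a path $u_0$ and a nonzero rational function $D(t)$ such that
$$\mu'_t(\varphi U)=D(t)\,\mu_t(U)\tag{8}$$
for all clopen $U\subset[u_0]$ and all admissible $t$. Moreover, for each $u$ extending $u_0$, one can write $\varphi[u]=u^*Q_u$, with a path $u^*$ and a clopen set $Q_u\subset\Omega'_{v(u^*)}$, so that
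$$\bigl(Q_u,\ n(u^*)-n(u),\ \ell(u^*)-\ell(u)\bigr)$$
takes finitely many values.

*Proof.* See Appendix C. ∎

From now on we work inside $[u_0]$, and write
$$D(t)=D_0t^\kappa(1+\gamma_1t+\gamma_2t^2+\cdots).$$
The *level* $\ell(\omega)$ of an infinite path is the sum of its levels. If it is finite, the path eventually idles at one vertex, called the *type* of $\omega$.

**Lemma 8.** The map $\varphi$ adds $\kappa$ to levels and preserves the types of points of finite level.

*Proof.* For a nonempty clopen set $U$, let $\ell(U)$ be the least level of a point of $U$. By (4), the lowest term of the polynomial $\mu_t(U)$ is $\nu(U)t^{\ell(U)}$. Here $\nu(U)$ is the sum of $N^{-n(u)}m_{v(u)}$ over the cylinders of least level in a tiling of $U$. So (8) gives
$$\ell(\varphi U)=\ell(U)+\kappa,\qquad\nu(\varphi U)=D_0\,\nu(U).$$
Since $\ell(\omega)$ is the supremum of $\ell(U)$ over clopen neighborhoods of $\omega$, the first assertion follows.

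Let $\omega$ have finite level and type $v$, and let $\varphi\omega$ have type $v'$. Consider the clopen sets $U$ with $\ell(U)=\ell(\omega)$ inside any sufficiently small neighborhood of $\omega$. Their values $\nu(U)$ generate the additive group $m_v\mathbb Z[1/N]$. Hence
$$m_{v'}\mathbb Z[1/N]=D_0\,m_v\mathbb Z[1/N].$$
Since $N$ is odd, the numbers $1/2,1,2$ are distinct modulo units of $\mathbb Z[1/N]$. So $m_{v'}/m_v$ does not depend on $\omega$. Points of both masses occur in $[u_0]$, which forces this quotient to be $1$.

Finally, let $v$ be a pair type and $b$ a test. By (L), the rule of $b$ is defined at $v$ if and only if every neighborhood of $\omega$ contains a point of mass $2$ and level $\ell(\omega)+b$. Thus the same tests are defined at $v$ and at $v'$. By Table II, this implies $v=v'$. ∎

To keep track of types, we refine $\mu'_t$ to a vector. Put $X=(I-A'(t))/N$, which is invertible as a matrix of formal power series. On cylinders of $\mathcal G'$ define
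$$\Theta[w]=t^{\ell(w)}\,\mathbf e_{v(w)}X^{n(w)} .$$
Since $NX+A'(t)=I$, this extends additively to clopen sets. Also $\Theta m=\mu'_t$. For $u$ extending $u_0$, define a vector $\eta_u=\sum_k\eta_u^{(k)}t^k$ of Laurent series by
$$\Theta(\varphi[u])=D(t)\,t^{\ell(u)}\,(\mathbf e_{v(u)}+\eta_u)\,X^{n(u)}.\tag{9}$$

**Lemma 9.** The following statements hold, where $v=v(u)$.

1. The vector $\eta_u$ takes finitely many values, and $\eta_um=0$.
2. Every exponent occurring in $\eta_u$ is a nonempty sum of basic levels.
3. For a basic level $k$, the vector $\eta_u^{(k)}+\gamma_k\mathbf e_v$ is supported on the $k$-children of $v$.
4. If $\bar\eta_u$ is the average of $\eta_{ue}$ over the $N$ idle edges $e$, then
$$\eta_u+\mathbf e_v\bigl(A'(t)-A(t)\bigr)=\bar\eta_u\bigl(I-A'(t)\bigr)+\sum_{\ell(e)>0}t^{\ell(e)}\eta_{ue}.\tag{10}$$

*Proof.* We have $\Theta(\varphi[u])=t^{\ell(u^*)}\Theta(Q_u)X^{n(u^*)}$, so Lemma 7 gives finiteness. Multiplying (9) by $m$ and using (8) gives $\eta_um=0$.

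Tile $\varphi[u]$ by cylinders $[w]$, and put $k(w)=\ell(w)-\ell(u)-\kappa$. Then
$$t^{-\kappa}D(t)\,(\mathbf e_v+\eta_u)=\sum_wt^{k(w)}\mathbf e_{v(w)}X^{n(w)-n(u)}.\tag{11}$$
Each $[w]$ contains a point of level $\ell(w)$ and type $v(w)$. Applying Lemma 8 to its preimage shows that $k(w)$ is a possibly empty sum of basic levels. If $k(w)=0$, then $v(w)=v$. If $k(w)$ is basic, then $v(w)$ is a $k(w)$-child of $v$, by (L).

Hence all exponents on the right of (11) are sums of basic levels. Multiplying by $m$ shows the same for $t^{-\kappa}D(t)$, and therefore for $\eta_u$. The constant term of $\eta_u$ is a multiple of $\mathbf e_v$, so it vanishes by statement 1. This proves statement 2.

For a basic level $k$ and any integer $n$, the coefficient of $t^k$ in $\mathbf e_vX^n$ is a multiple of $\mathbf e_vA_k$. Comparing coefficients of $t^k$ in (11) proves statement 3.

Finally, additivity of $\Theta$ gives
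$$\mathbf e_v+\eta_u=(\mathbf e_v+\bar\eta_u)NX+\sum_{\ell(e)>0}t^{\ell(e)}(\mathbf e_{v(e)}+\eta_{ue}),$$
which rearranges to (10). ∎

The coefficients of $t^{b+c}$ in (10) now yield the converse part.

**Theorem 3.** If $\Omega_o\simeq\Omega'_o$, then $\mathcal M$ halts.

*Proof.* For a basic level $k$, (10) and (L) give
$$\eta_u^{(k)}=\bar\eta_u^{(k)}.\tag{12}$$
Let $v(u)=\rho$, and let $b$ be a move or a check. Put $f_b=0$ for a check. By (L), (3) and (12), the coefficient of $t^{b+c}$ in (10) gives
$$\eta_u^{(b+c)}-\bar\eta_u^{(b+c)}+N\widehat{f_b}+\eta_u^{(c)}A_b+\eta_u^{(b)}A_c=\sum_{\ell(e)=b}\eta_{ue}^{(c)}+\sum_{\ell(e)=c}\eta_{ue}^{(b)}.\tag{13}$$

For any row vector $h$, define $P(h)\in\mathbb R^J$ by $P(h)_j=(h_{j^+}-h_{j^-})/2$. Let $G_b$ be the number of rules at level $b$. Table II shows that
$$P(hA_b)=NG_b\,\pi_b(P(h)),\qquad P(hA_c)=0.\tag{14}$$

We claim that $P$ annihilates the last sum in (13). Each $c$-child $w$ of $\rho$ is a token or $o$, so it has only one $b$-child. Statements 1 and 3 of Lemma 9 therefore force
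$$\eta_{ue}^{(b)}=\gamma_b\,\mathbf e_w(A_b/K_b-I),\qquad w=v(e).$$
The sum thus equals $\gamma_b\mathbf e_\rho A_c(A_b/K_b-I)$, and (14) proves the claim.

Put $y_u=P(\eta_u^{(c)})$. Applying $P$ to (13) gives
$$P\bigl(\eta_u^{(b+c)}-\bar\eta_u^{(b+c)}\bigr)+N\bigl(f_b+G_b\pi_b(y_u)\bigr)=\sum_{\ell(e)=b}y_{ue}.\tag{15}$$
As $u$ ranges over the extensions of $u_0$ of type $\rho$, the right side takes finitely many values. Let $\Pi_b$ be their convex hull.

Average (15) over all extensions of $u$ by $i$ idle edges, and then over $0\le i<n$. The first term telescopes and is $O(1/n)$ by finiteness. The second term is unchanged, by (12). Letting $n\to\infty$ gives
$$N\bigl(f_b+G_b\pi_b(y_u)\bigr)\in\Pi_b.\tag{16}$$

Statement 3 of Lemma 9, with $k=c$, restricts the supports as follows:

- at type $o$, the vector $y_u$ vanishes;
- at type $\sigma$, it is supported on copies;
- at type $\rho$, its $*$-coordinate vanishes.

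If $b$ is a check, the only $b$-child of $\rho$ is $o$. So $\Pi_b=\{0\}$, and $\pi_b(y_u)=0$. Hence at type $\rho$ we have $y_u=\xi_u^+$ for some $\xi_u\in\mathbb R^7$. These points form a nonempty finite set. Let $\Pi$ be its convex hull.

If $b$ is a move, exactly $N$ edges of level $b$ lead from $\rho$ to $\rho$, and the others lead to $\sigma$ or $o$. So the projection of $\Pi_b$ to the main coordinates lies in $N\Pi$. By (16) and (2), $F_b(\xi_u)\in\Pi$. Thus $\Pi$ is invariant under every move, and Lemma 1 applies. ∎

### C. Consequences

Lemma 3 and Theorems 2 and 3 prove Theorem 1. Since the set of non-halting machines is not recursively enumerable, we obtain the following.

**Corollary 1.** Among planar IFSs with algebraic coefficients, the OSC, and totally disconnected attractors:

1. Lipschitz equivalence is undecidable;
2. no sequence of real Lipschitz invariants, uniformly computable from the IFS, is complete;
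3. no computable function of two IFSs bounds the least bi-Lipschitz constant whenever their attractors are equivalent.

*Proof.* We show that the failure of any statement would make non-equivalence recursively enumerable. For statement 1 this is immediate. For statement 2, approximate all the invariants until a difference appears.

For statement 3, let $L$ be the integer bound. For each $\epsilon=2^{-n}$, compute $\epsilon$-nets of both attractors consisting of algebraic points. An $L$-bi-Lipschitz bijection yields a relation between the nets, onto both, that satisfies both Lipschitz inequalities up to an error $2(L+1)\epsilon$. Conversely, a Hausdorff limit of such relations is the graph of an $L$-bi-Lipschitz bijection. So a finite search would detect non-equivalence. ∎

## V. Discussion and Conclusion

Totally disconnected self-similar sets with the OSC are classified by [10] when their ratios generate a group of rank one. We have shown that rank two already makes the problem undecidable. The two sets in our construction have the same ratios, and their tilted matrices have the same Perron–Frobenius eigenvalue and right eigenvector for every tilt. What separates them is whether a certain convex invariant can be chosen with finitely many vertices.

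Our construction needs both touching pieces and rotations. It does not settle the problem on the real line, nor the question in [7] about dust-like self-similar sets. It does show that the latter question has a negative answer for dust-like graph-directed sets over strongly connected graphs.

## Appendix A: Proof of Lemma 1

For a word $\mathbf a$ in the letters, let $F_{\mathbf a}$ apply its letters from left to right, and write
$$F_{\mathbf a}(x,W)=\bigl(x-\Lambda_{\mathbf a}(W),\,W_{\mathbf a}\bigr).$$
The function $\Lambda_{\mathbf a}$ is linear. By (1),
$$|\Lambda_{\mathbf a}(W)|\le\|W\|,\qquad\|W_{\mathbf a}\|\le2^{-|\mathbf a|}\|W\|.\tag{17}$$
For $W=\mathbf z\mathbf z^T$, it is a positively weighted sum of the squares of the forms $\varepsilon_a$ met along the trajectory of $\mathbf z$.

Call $\mathbf a$ *valid* if $\Lambda_{\mathbf a}(W_0)=0$. Write $n_i=qk_i+r_i$ with $0\le r_i<q$. The valid words are exactly
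$$\mathbf a_i\diamond^k\quad(k\ge0),\qquad\text{where }\ \mathbf a_i=\diamond^{k_0}r_0\cdots\diamond^{k_{i-1}}r_{i-1}$$
and $i$ ranges over the times of the computation. If $\mathcal M$ does not halt, then $\mathbf a_i\diamond^kr$ is valid precisely when $(k,r)=(k_i,r_i)$. The $k_i$ are unbounded, so no finite automaton recognizes the valid words.

Now let $\Pi$ be an invariant polytope, and let $x^*$ be the maximum of its first coordinate. The move $\flat$ gives $x^*\ge1$. The move $\sharp$ gives $\xi^*:=x^*(1,W_0)\in\Pi$. A word $\mathbf a$ is valid if and only if $F_{\mathbf a}(\xi^*)$ lies in the face $\{x=x^*\}$.

The smallest face containing $F_a(\xi)$ depends only on the smallest face containing $\xi$. Indeed, suppose that $\xi,\xi'$ lie in the relative interior of one face. Then each is a convex combination of points of $\Pi$ giving positive weight to the other, and the same holds for their images.

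The faces of $\Pi$ therefore form a finite automaton recognizing the valid words. Hence $\mathcal M$ halts. ∎

## Appendix B: Proof of Lemma 2

We use the notation of Appendix A. We first build a symmetric invariant polytope in $[-1,1]^7$ with rational vertices.

By (1), the polytope $B=\{|x|+\|W\|\le1\}$ is invariant under the letters. Call a rational point $(x,W)$ *safe* if
$$\|W\|\le1\quad\text{and}\quad\sup_{\mathbf a}|x-\Lambda_{\mathbf a}(W)|<1,$$
where the empty word is included. By (17), the orbit of a safe point under the letters lies in $[-1,1]^7$, and all but finitely many of its points lie in $B$.

Put $\mathbf d=(0,-q,1)$. The valid word $\mathbf a_i\diamond^k$ sends $(1,W_0)$ to
$$\xi_{i,k}=\bigl(1,\ \lambda^{1+|\mathbf a_i|+k}(\mathbf z_i+k\mathbf d)(\mathbf z_i+k\mathbf d)^T\bigr).$$
Only finitely many $i$ occur, since $\mathcal M$ halts. For $r\in\mathcal R$, the point $F_r(\xi_{i,k})$ equals $\xi_{i+1,0}$ if the extended word is valid. Otherwise it is safe, because a positive square has been subtracted from its first coordinate.

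Fix a large integer $k_*$. For each $i$, put $\mathbf z=\mathbf z_i+k_*\mathbf d$ and $\epsilon=\lambda^{1+|\mathbf a_i|+k_*}$, and define
$$W^1=\epsilon\,\mathbf z\mathbf z^T,\qquad W^2=\tfrac\epsilon2(\mathbf z\mathbf d^T+\mathbf d\mathbf z^T),\qquad W^3=\epsilon\,\mathbf d\mathbf d^T .$$
Then $\xi_{i,k_*}=(1,W^1)$. The letter $\diamond$ sends these three matrices to
$$\lambda(W^1+2W^2+W^3),\qquad\lambda(W^2+W^3),\qquad\lambda W^3.$$
Since $4\lambda\le1$, it preserves the convex hull of $(1,0)$ and the three points $(1,W^j)$.

As $k_*\to\infty$, we have $W^j=\epsilon_j(\mathbf d\mathbf d^T+o(1))$ with $0<\epsilon_j\to0$. Also $\Lambda_{r\mathbf a}(\mathbf d\mathbf d^T)\ge\lambda q^2$ for every $r\in\mathcal R$ and every word $\mathbf a$. So for large $k_*$, (17) gives
$$\tfrac12\lambda q^2\epsilon_j\le\Lambda_{r\mathbf a}(W^j)\le\|W^j\|\le1$$
uniformly in $r$ and $\mathbf a$. Hence every $F_r(1,W^j)$ is safe.

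Let $\Pi$ be the symmetric convex hull of the following sets:

- the polytope $B$;
- the points $\xi_{i,k}$ with $k<k_*$, and the points $(1,W^j)$ for all $i$;
- the orbits of the safe points obtained from these points by one letter $r$.

Then $\Pi$ is a rational polytope in $[-1,1]^7$, invariant under the letters. It contains $(1,0)$ and $\pm(1,W_0)$, so it is also invariant under $\flat$ and $\sharp$.

It remains to discretize $\Pi$. We use a standard fact (cf. [20]): if $\Pi_1\subset\mathbb R^7$ has integer vertices and $l\ge7$ is an integer, then each integer point of $Nl\Pi_1$ is a sum of $N$ integer points of $l\Pi_1$. To see this, write the point as a nonnegative combination of at most eight vertices, with total weight $Nl$. The fractional parts of the weights give an integer point of integer weight at most $7$. Complete it to weight $l$ with whole vertices, and group the remaining vertices $l$ at a time.

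Choose a positive integer $d$ such that $\Pi_1=d\Pi$ has integer vertices. Choose $n$ and $l\ge7$ with $1\le ld/N^n\le2$, and put
$$Y=N^{-n}(l\Pi_1\cap\mathbb Z^7).$$
The dilate $(ld/N^n)\Pi$ is still invariant, and each $NF_a$ has integer coefficients. So for $\xi\in Y$, the point $N^{n+1}F_a(\xi)$ is an integer point of $Nl\Pi_1$. The fact above expresses $F_a(\xi)$ as an average of $N$ points of $Y$. ∎

## Appendix C: Proof of Lemma 7

The first two steps follow [1], [15], [2]. The third extends them to all tilts.

*Step 1.* Let $L$ be the bi-Lipschitz constant of $\varphi$. For a path $u$, let $u^*$ be the longest common prefix of $\varphi[u]$, and write $\varphi[u]=u^*Q_u$. The cylinder $[u]$ has diameter $\operatorname{rat}(u)$, so
$$L^{-1}\le\operatorname{rat}(u^*)/\operatorname{rat}(u)\le L .$$
The distance from $\varphi[u]$ to its complement is at least $\operatorname{rat}(u)/L$. Hence $Q_u$ is a union of cylinders of bounded length, and it takes finitely many values. Also, $(ue)^*$ extends $u^*$ by a bounded number of edges.

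*Step 2.* Define
$$D_u(t)=\frac{\mu'_t(\varphi[u])}{\mu_t[u]}=x(t)^{n(u^*)-n(u)}\,t^{\ell(u^*)-\ell(u)}\,\frac{\mu'_t(Q_u)}{m_{v(u)}}.\tag{18}$$
For each admissible $t$, the number $D_u(t)$ is an average of the numbers $D_{ue}(t)$ with positive weights.

By Step 1, the values $D_u(t_0)$ are bounded, and the quotients $D_{ue}(t_0)/D_u(t_0)$ form a finite set. Choose $\epsilon>0$ such that no quotient lies in $(1,1+\epsilon)$. Choose $u_1$ with
$$(1+\epsilon)D_{u_1}(t_0)>\sup_uD_u(t_0).$$
Every quotient at $u_1$ is then at most $1$, so all of them equal $1$. By induction, $D_u(t_0)$ is constant on the extensions of $u_1$.

*Step 3.* On these extensions, (18) at $t_0$ shows that $\operatorname{rat}(u^*)/\operatorname{rat}(u)$ takes finitely many values. Since $\alpha$ and $\beta$ are multiplicatively independent, both exponents in (18) take finitely many values. Hence the rational functions $D_u$ form a finite set.

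Choose an admissible $t_1$ at which the distinct functions in this set have distinct values. Let $u_0$ be an extension of $u_1$ that maximizes $D_u(t_1)$. By the averaging property, every extension of $u_0$ has the same value at $t_1$, and therefore the same function $D$. This proves (8) for cylinders, and additivity gives it for clopen sets. ∎

## References

[1] K. J. Falconer and D. T. Marsh, "On the Lipschitz equivalence of Cantor sets," *Mathematika*, vol. 39, 1992.

[2] H. Rao, H.-J. Ruan, and Y. Wang, "Lipschitz equivalence of Cantor sets and algebraic properties of contraction ratios," *Trans. Amer. Math. Soc.*, vol. 364, 2012.

[3] H. Rao and Y. Zhang, "Higher dimensional Frobenius problem and Lipschitz equivalence of Cantor sets," arXiv:1411.7116.

[4] L.-F. Xi and Y. Xiong, "Algebraic criteria for Lipschitz equivalence of dust-like self-similar sets," *J. London Math. Soc.*, 2021.

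[5] H.-J. Ruan and J.-C. Xiao, "From Lipschitz embedding to Lipschitz equivalence between dust-like self-similar sets," arXiv:2508.07670.

[6] A. Gáspár, "Lipschitz surjections between self-similar sets," arXiv:2608.16471.

[7] H. Rao, H.-J. Ruan, and Y. Wang, "Lipschitz equivalence of self-similar sets: algebraic and geometric properties," arXiv:1303.0370.

[8] G. David and S. Semmes, *Fractured Fractals and Broken Dreams*. Oxford University Press, 1997.

[9] H. Rao, H.-J. Ruan, and L.-F. Xi, "Lipschitz equivalence of self-similar sets," *C. R. Math. Acad. Sci. Paris*, vol. 342, 2006.

[10] L.-F. Xi and Y. Xiong, "Lipschitz equivalence class, ideal class and the Gauss class number problem," arXiv:1304.0103.

[11] S. Dube, "Undecidable problems in fractal geometry," *Complex Systems*, vol. 7, 1993.

[12] T. Jolivet and J. Kari, "Undecidable properties of self-affine sets and multi-tape automata," arXiv:1401.0705.

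[13] D. Monniaux, "The existence of polyhedral invariants is undecidable for linear systems," arXiv:2609.31146.

[14] V. D. Blondel and J. N. Tsitsiklis, "The boundedness of all products of a pair of matrices is undecidable," *Systems Control Lett.*, vol. 41, 2000.

[15] D. Cooper and T. Pignataro, "On the shape of Cantor sets," *J. Differential Geom.*, vol. 28, 1988.

[16] B. Marcus and S. Tuncel, "The weight-per-symbol polytope and scaffolds of invariants associated with Markov chains," *Ergodic Theory Dynam. Systems*, vol. 11, 1991.

[17] M. L. Minsky, *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[18] J. H. Conway, "Unpredictable iterations," in *Proc. Number Theory Conf.*, Boulder, 1972.

[19] A. Schief, "Separation properties for self-similar sets," *Proc. Amer. Math. Soc.*, vol. 122, 1994.

[20] W. Bruns, J. Gubeladze, and N. V. Trung, "Normal polytopes, triangulations, and Koszul algebras," *J. Reine Angew. Math.*, vol. 485, 1997.
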